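\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\Kstack{K_0(\mathrm{Stck}_k)}
\newcommand\Lc{\mathbb{L}}
\newcommand\Bc{\mathrm{B}}
\newcommand\A{\mathbf{A}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator\Spec{Spec}

\begin{document}

\title{The class of the classifying stack of a symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ekedahl's theorem that, over any field, the classifying
stack of a symmetric group has class $1$ in the Grothendieck ring of algebraic
stacks. The same argument gives this conclusion for all complex reflection
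groups, as was conjectured by Martino and Scavia.
\end{abstract}

In \cite{Ek} Ekedahl studied the class $\{\Bc G\}$ of the classifying stack of a
finite group $G$ in the Grothendieck ring $\Kstack$ of algebraic stacks. His main
triviality result (cf., \cite[Thm.\ 4.3]{Ek}) is that $\{\Bc\Sigma_n\}=1$ for
every $n$ and every field $k$. We shall prove this theorem, in the same
generality, directly from the relations that define the ring.

Ekedahl stratifies the permutation representation by stabilisers and iterates,
which leads to an alternating sum over flags of subgroups. The normalisers of the
flags are identified as products of iterated wreath products. Their classes are
computed by constructing symmetric powers of stacks and showing that these give a
lambda structure on $\Kstack$. An Euler characteristic then determines the
answer, and small characteristics call for a separate study of the images of
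diagonals in quotients of $\A^n$. Landesman and Scavia returned to this proof in
the appendix of \cite{LVW}, correcting details but keeping the strategy (we
describe that appendix from memory).

From Ekedahl we keep the stratification and the idea of cancelling a polynomial
in $\Lc=\{\A^1\}$. The rest is replaced by a stronger induction hypothesis: a
quotient stack whose stabiliser at every point is a given Young subgroup has the
same class as the ordinary quotient. Taking the product with $\A^n$ multiplies
the difference of these two classes by $\Lc^n$. By induction only the smallest
stratum contributes to the new difference, and it contributes $\Lc^r$ times the
old one, for some $r<n$. So the difference is zero. The factor $\Lc^n$ for the
ordinary quotient comes from a vector bundle of monic polynomials, as in Totaro's
argument for \cite[Lemma 4.4]{Go}. To make this work in every characteristic we
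modify the usual map from roots to polynomials.

The last section, which is not needed for the symmetric groups, applies the same
induction to reflection groups.

\section{Preliminaries}

Let $k$ be any field. Schemes and algebraic stacks are of finite type over $k$,
and stacks have affine stabilisers. The ring $\Kstack$ (cf., \cite{Ek0}) has a
generator $\{X\}$ for each isomorphism class of stacks. The relations are
$\{X\}=\{Z\}+\{X\setminus Z\}$ for $Z$ closed in $X$, and $\{E\}=\Lc^d\{X\}$ for
$E\to X$ a vector bundle of rank $d$. In particular, if a finite group $G$ acts
on a scheme $X$ and $E$ is a linear representation of $G$, then
\begin{equation}\label{bundle}
\{[(X\times E)/G]\}=\Lc^{\dim E}\{[X/G]\}.
\end{equation}
Square brackets denote stack quotients, and for affine $X$ we put
$X/G:=\Spec k[X]^G$. An action is \emph{free} if all geometric points have
trivial stabiliser. In that case $X\to X/G$ is a $G$-torsor (cf.,
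\cite[Exp.\ V, 2.6]{SGA1}), so that $[X/G]=X/G$, and $(X/G)(K)=X(K)/G$ for every
separably closed field $K\supseteq k$.

The first two lemmas are standard (for the first, cf., \cite[\S1]{Ek0}).

\begin{lemma}\label{unit}
If $0\le r<n$, then $\Lc^n-\Lc^r$ is invertible in $\Kstack$.
\end{lemma}
\begin{proof}
Let $F_i$ be the stack of rank $n$ vector bundles with $i$ everywhere linearly
independent sections. Then $F_{i+1}$ is the complement of a rank $i$ subbundle in
a rank $n$ vector bundle over $F_i$. As $F_n=\Spec k$ we get
$1=\{F_0\}\prod_{0\le i<n}(\Lc^n-\Lc^i)$.
\end{proof}

\begin{lemma}\label{points}
If a morphism $f\colon Z\to Z'$ of affine schemes is bijective on $K$-points for
every separably closed field $K\supseteq k$, then $\{Z\}=\{Z'\}$.
\end{lemma}
\begin{proof}
Taking Galois invariants shows that $f$ is bijective on points with values in any
extension field of $k$. We may assume that $Z'$ is reduced and non-empty. The
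generic point of a component of $Z'$ lifts to $Z$, and the lift extends to a
section $U\to f^{-1}U$ over a non-empty open $U\subseteq Z'$. This section is a
closed immersion, and it is surjective as $f$ is injective on field-valued
points. Hence $\{f^{-1}U\}=\{U\}$, and we apply Noetherian induction to
$Z'\setminus U$.
\end{proof}

Over an imperfect separably closed field a monic polynomial need not be a product
of powers $(t-a)^m$, so we introduce a substitute for them. For $m\ge0$ put
$\varphi_m(t,a):=(t-a)^m$ if $k$ has characteristic zero. In characteristic $p>0$
write $m=\sum_jm_jp^j$ with $0\le m_j<p$ and put
\[
\varphi_m(t,a):=\prod_j\bigl(t^{p^j}-a\bigr)^{m_j}.
\]
In both cases $\varphi_m\in k[t,a]$ is monic of degree $m$ in $t$.

\begin{lemma}\label{factor}
Let $K\supseteq k$ be separably closed. Every monic $f\in K[t]$ equals
$\prod_{a\in K}\varphi_{m(a)}(t,a)$ for a unique finitely supported function
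$m\colon K\to\mathbf{Z}_{\ge0}$.
\end{lemma}
\begin{proof}
This is clear in characteristic zero. In characteristic $p$ there is a unique
factorisation
\[
f(t)=h(t^p)\prod_{a\in K}(t-a)^{e(a)},\qquad h\in K[t]\text{ monic},\quad 0\le e(a)<p.
\]
It exists because $K[t^p]$ contains every $(t-a)^p$ as well as every irreducible
polynomial of degree $>1$, the latter being inseparable. It is unique because
$h(t^p)$ is a $p$'th power over $\overline K$, which forces $e(a)$ to be the
residue modulo $p$ of the order of vanishing of $f$ at $a$. Since
$\varphi_{e+pm}(t,a)=(t-a)^e\varphi_m(t^p,a)$ for $0\le e<p$, existence and
uniqueness for $f$ follow from those for $h$. We conclude by induction on the
degree, the case $f=1$ being trivial.
\end{proof}

\section{The symmetric groups}

For a partition $\pi$ of the set $\{1,\dots,n\}$ into non-empty blocks, the
\emph{Young subgroup} $Y_\pi\subseteq\Sigma_n$ consists of the permutations that
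map each block to itself. It is normalised by every permutation that permutes the
blocks.

\begin{proposition}\label{Young}
Let $G\subseteq\Sigma_n$ be a subgroup that contains $Y_\pi$ and permutes the
blocks of $\pi$. Let $X$ be an affine $G$-scheme on which $Y_\pi$ acts trivially
and $G/Y_\pi$ acts freely. Then $\{[X/G]\}=\{X/G\}$ in $\Kstack$.
\end{proposition}
\begin{proof}
We use descending induction on the number $r$ of blocks of $\pi$, for all $G$ and
$X$ at once. If $r=n$, then $G$ acts freely and $[X/G]=X/G$. Assume therefore
that $r<n$.

A point $v\in\A^n$ determines a refinement of $\pi$, obtained by dividing each
block according to the values of the coordinates $v_i$. Let $V_\rho$ be the locus
where this refinement is $\rho$. It is the complement of some hyperplanes in a
linear subspace and hence affine. The smallest stratum $V_\pi$ is the linear
subspace of vectors that are constant on each block, an $r$-dimensional
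representation of $G/Y_\pi$.

Put $X_\rho:=X\times V_\rho$ and let $G_\rho$ be the stabiliser of $\rho$ in $G$.
Then $(\rho,G_\rho,X_\rho)$ again satisfies the hypotheses of the proposition.
Indeed, $Y_\rho$ lies in $G_\rho$ and acts trivially on $X_\rho$. Conversely, if
$g$ fixes a geometric point $(x,v)$ of $X_\rho$, then $g\in Y_\pi$ because it
fixes $x$, and then $g\in Y_\rho$ because it fixes $v$.

We claim that, with $\rho$ running over representatives of the $G$-orbits of
refinements of $\pi$,
\begin{align}
\Lc^n\{[X/G]\}&=\sum_\rho\{[X_\rho/G_\rho]\},\label{stacky}\\
\Lc^n\{X/G\}&=\sum_\rho\{X_\rho/G_\rho\}.\label{ordinary}
\end{align}
We have $gV_\rho=V_{g\rho}$, and the boundary of $V_\rho$ is a union of strata of
smaller dimension. Hence the $[X_\rho/G_\rho]$ stratify $[(X\times\A^n)/G]$, and
(\ref{stacky}) follows from (\ref{bundle}).

For (\ref{ordinary}), let $P$ be the space of families $(f_S)_{S\in\pi}$ with
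$f_S$ a monic polynomial of degree $|S|$. The group $G/Y_\pi$ acts by permuting
the $f_S$. With the non-leading coefficients as coordinates, $P$ is an
$n$-dimensional linear representation. Define a $G$-equivariant morphism
\[
\Phi\colon\coprod_{\text{all }\rho}V_\rho\longrightarrow P,\qquad
\Phi(v)_S:=\prod_{T\in\rho,\;T\subseteq S}\varphi_{|T|}(t,v_T)
\quad\text{for }v\in V_\rho,
\]
where $v_T$ is the common value of the $v_i$ for $i\in T$. Let $K\supseteq k$ be
separably closed. The set of $K$-points of the source is $K^n$, and a
$Y_\pi$-orbit in $K^n$ is the same as a multiset of $|S|$ elements of $K$ for each
$S\in\pi$. Thus Lemma \ref{factor} says that $\Phi$ induces a bijection
$K^n/Y_\pi\to P(K)$. As $Y_\pi$ acts trivially on $X$, it also induces a bijection
\[
(X(K)\times K^n)/G\longrightarrow(X(K)\times P(K))/G.
\]
This is the map on $K$-points of the morphism
$\coprod_\rho X_\rho/G_\rho\to(X\times P)/G$ given by $\Phi$, since these are
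quotients by free actions of the $G_\rho/Y_\rho$ and of $G/Y_\pi$. By Lemma
\ref{points} its source and target have the same class. The class of the target
is $\Lc^n\{X/G\}$, by (\ref{bundle}) for $G/Y_\pi$. This proves (\ref{ordinary}).

Now put $\delta:=\{[X/G]\}-\{X/G\}$ and subtract (\ref{ordinary}) from
(\ref{stacky}). The terms with $\rho\ne\pi$ cancel by induction, which leaves
\[
\Lc^n\delta=\{[(X\times V_\pi)/G]\}-\{(X\times V_\pi)/G\}=\Lc^r\delta,
\]
the last equality being (\ref{bundle}) for $G$ and for $G/Y_\pi$. By Lemma
\ref{unit} we get $\delta=0$.
\end{proof}

\begin{theorem}[Ekedahl]
For every field $k$ and every $n\ge1$, the class $\{\Bc\Sigma_n\}$ equals $1$ in
$\Kstack$.
\end{theorem}
\begin{proof}
Apply the proposition to the partition with one block, $G=\Sigma_n$ and
$X=\Spec k$.
\end{proof}

\begin{remark}
The purpose of the $\varphi_m$ is visible already for $n=p=2$. The usual map from
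roots to polynomials sends the diagonal to the inseparable quadratics by
$a\mapsto t^2-a^2$, which is only a universal homeomorphism. The map $\Phi$ uses
the isomorphism $a\mapsto t^2-a$ instead. One cannot simply identify universally
homeomorphic varieties: granting a weak form of resolution of singularities, they
may have different classes in the Grothendieck ring of varieties (cf.,
\cite{ASS}).
\end{remark}

\section{Reflection groups}

Martino and Scavia conjectured at the end of \cite{MS} that $\{\Bc W\}=1$ over
$\mathbf{C}$ for every finite complex reflection group $W$. They proved it for
the groups $G(m,1,n)$, and for $G(m,m,n)$ when $m\equiv\pm1\pmod n$. They also
record that an earlier argument of Delucchi and Martino for the general case was
defective. We shall see that the induction above proves the conjecture.

\emph{In this section $k$ has characteristic zero.} Quotients by finite groups
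then commute with passage to invariant open or closed subschemes. We use two
classical facts about a finite group $H\subseteq\GL(V)$ generated by
pseudo-reflections, i.e., by elements whose fixed space is a hyperplane:
\begin{itemize}
\item The algebra $k[V]^H$ is a polynomial algebra on $\dim V$ homogeneous
generators (Chevalley--Shephard--Todd, cf., \cite[Ch.\ V, \S5]{Bo}).
\item The stabiliser in $H$ of any geometric point of $V$ is generated by
pseudo-reflections (Steinberg, cf., \cite[Thm.\ 1.5]{St}).
\end{itemize}

\begin{theorem}
Let $G\subseteq\GL(V)$ be a finite group and $H$ a normal subgroup generated by
pseudo-reflections. Let $X$ be an affine $G$-scheme on which $H$ acts trivially
and $G/H$ acts freely. Then $\{[X/G]\}=\{X/G\}$ in $\Kstack$.
\end{theorem}
\begin{proof}
Write $\delta(X,G):=\{[X/G]\}-\{X/G\}$. We use induction on $|H|$, for all $G$
and $X$ at once. The case of trivial $H$ is clear, so we may assume that
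$r:=\dim V^H$ is less than $n:=\dim V$.

Let $\mathfrak m\subset k[V]^H$ be the ideal of invariants vanishing at the
origin. By Maschke's theorem $\mathfrak m^2$ has a graded $G/H$-stable complement
in $\mathfrak m$. A homogeneous basis of it has $n$ elements and generates
$k[V]^H$, so it does so freely. Hence $V/H$ is equivariantly isomorphic to an
$n$-dimensional representation of $G/H$. As
$(X\times V)/G=(X\times(V/H))/(G/H)$, formula (\ref{bundle}) for $G$ and for
$G/H$ gives
\[
\delta(X\times V,G)=\Lc^n\delta(X,G)\qquad\text{and}\qquad
\delta(X\times V^H,G)=\Lc^r\delta(X,G).
\]

For a subgroup $F\subseteq H$ let $V_F\subseteq V$ be the locus where the
stabiliser in $H$ is $F$, and consider only those $F$ for which it is non-empty.
By Steinberg's theorem $F$ is generated by pseudo-reflections, and $V_F$ is
obtained from $V^F$ by removing the fixed hyperplanes of the pseudo-reflections
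in $H\setminus F$. So $V_F$ is affine and its boundary is a union of strata of
smaller dimension. As $H$ is normal, $G$ permutes the strata, and we get
\[
\delta(X\times V,G)=\sum_F\delta\bigl(X\times V_F,N_G(F)\bigr),
\]
where $F$ runs over representatives for conjugation by $G$. The stabiliser in $G$
of each geometric point of $X\times V_F$ is exactly $F$, so the terms with
$F\ne H$ vanish by induction. As $V_H=V^H$ we are left with
$\Lc^n\delta(X,G)=\Lc^r\delta(X,G)$, and Lemma \ref{unit} finishes the proof.
\end{proof}

\begin{corollary}
If $W\subseteq\GL(V)$ is a finite group generated by pseudo-reflections, then
$\{\Bc W\}=1$ in $\Kstack$.
\end{corollary}
\begin{proof}
Take $G=H=W$ and $X=\Spec k$.
\end{proof}

\end{document}
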